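\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\floatname{algorithm}{Mechanism}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{\bf Many Matchings Make Light Work:\\
A Short Proof of the Two-Query Distortion Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rankings say little about how much agents value their options, and the resulting loss in social welfare is called \emph{distortion}. Amanatidis, Birmpas, Filos-Ratsikas and Voudouris proved that two value queries per agent, both chosen from the rankings alone, let a deterministic mechanism reach the optimal distortion $O(\sqrt n)$. Their theorem covers One-Sided Matching and a wide class of degree-bounded graph problems. We give a short proof of it in this full generality. The agents greedily fill about $\sqrt n$ matchings side by side, and the optimum is compared with the smallest of them. The analysis consists of one use of the pigeonhole principle and one sum, and the mechanism solves no optimization problem.
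\end{abstract}

\section{Introduction}

A mechanism that sees only the rankings of the agents cannot tell a strong preference from a weak one. Its \emph{distortion} \cite{PR06} is the largest factor by which the welfare of its output can fall below the optimum. In \emph{One-Sided Matching}, where $n$ items go to $n$ agents, this factor is $\Omega(\sqrt n)$ even for randomized mechanisms and normalized values \cite{FFZ14}.

One remedy is to ask each agent for a few of her numerical values \cite{ABFV21,ABFV22}. The main theorem of Amanatidis, Birmpas, Filos-Ratsikas and Voudouris \cite{ABFV24} says that two such queries give a deterministic mechanism distortion $O(\sqrt n)$ for arbitrary non-negative values. Their queries are \emph{non-adaptive}: all of them are fixed before any is answered. The theorem holds for a class of problems called Ordinal-$k$-Max-on-Graphs, which contains One-Sided Matching, matching in general graphs, and several allocation and packing problems.

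In their proof, the second queries form a many-to-one assignment, which need not be feasible. Most of the work goes into describing this assignment and extracting a good feasible solution from it. This suggests a question.

\begin{quote}
\emph{Can the second queries be placed so that there is nothing left to extract?}
\end{quote}

\subsection{Results and Technical Overview}

They can. We open about $\sqrt n$ empty matchings, and each agent in turn adds her favorite edge among those that still fit into one of them. She is asked about this edge and about her top choice. At the end, the smallest matching $M$ has at most $\sqrt n$ edges. An optimal edge that avoids $M$ was available throughout, so its endpoints picked something at least as good. Only $O(\sqrt n)$ optimal edges touch $M$, and the top choices pay for those.

This argument gives distortion at most $2\sqrt n+1$ for One-Sided Matching (Theorem~\ref{thm:one}) and at most $5k\sqrt n+6k^2$ for Ordinal-$k$-Max-on-Graphs (Theorem~\ref{thm:general}). The corresponding results in \cite{ABFV24} are Theorems 1 and 4 of the arXiv version, whose proofs state the bounds $2\sqrt n+1$ and $10k^2\sqrt n+1$. Our mechanisms are again deterministic and non-adaptive, and they run in polynomial time for every graph problem listed there. A direct proof of the matching lower bound is included, so no outside result is used. The separate results of \cite{ABFV24} on voting are outside our scope.

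\paragraph{What becomes simpler.}
The general proof in \cite{ABFV24} has five steps. It
(i) defines \emph{sufficiently representative assignments} and proves that they exist;
(ii) splits the optimum into a revealed part and two concealed parts;
(iii) keeps the best agent assigned to each node, obtaining a graph of maximum degree two;
(iv) breaks the paths and cycles of this graph into three matchings; and
(v) trims the best of these to its heaviest edges, so that it extends to a feasible solution.
Here the choice of a smallest matching replaces (i), a split into two parts replaces (ii), and steps (iii)--(v) disappear. The mechanism also loses its last step, the computation of a maximum-weight feasible solution.

\paragraph{Roadmap.}
Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:one} shows the idea on One-Sided Matching. Section~\ref{sec:general} proves the general theorem and does not depend on Section~\ref{sec:one}. Section~\ref{sec:open} lists two questions.

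\subsection{Additional Related Work}

Two later papers imply the $O(\sqrt n)$ bound for One-Sided Matching. Ebadian and Shah \cite{ES25} obtain distortion $O(\lambda n^{1/\lambda})$ with $\lambda$ queries per agent. Amanatidis, Filos-Ratsikas and Voudouris \cite{AFV26} improve this to $2+(n-2)^{1/\lambda}$, with the simplest alternative to \cite{ABFV24} that we know of. They grow one matching using value thresholds, and their analysis combines a maximality lemma, a three-case classification of the optimal edges, and a charging scheme. Their leading constant at $\lambda=2$ is better than ours. However, the location of each second query depends on earlier answers, so their argument does not give the non-adaptive guarantee of \cite{ABFV24}, and their theorem is stated for One-Sided Matching only. Our proof needs neither thresholds nor auxiliary lemmas.

Several of our ingredients are borrowed. Placing the second query by serial dictatorship, and paying for $O(\sqrt n)$ exceptions with top choices, are ideas of \cite{ABFV24}. For One-Sided Matching we ask exactly their queries, and our proof is a condensed form of theirs. On general graphs the queries differ, and this difference is what removes steps (iii)--(v). Serial dictatorship with enlarged capacities was studied earlier in a metric setting \cite{CFFHT16}. Growing several solutions in parallel and returning the best is a known technique in submodular maximization \cite{BFG18,FHK20}. Our lower bound uses the construction of \cite{ABFV22}, with a common ranking and blocks of geometrically increasing size.

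\section{Preliminaries on Matchings, Queries, and Distortion}\label{sec:prelim}

An instance of One-Sided Matching has a set $\cN$ of agents and a set $\cA$ of items, each of size $n$. Agent $i$ has a private value $v_i(j)\ge 0$ for item $j$. She reports a strict ranking $\succ_i$ that is \emph{consistent} with her values, meaning that $a\succ_i b$ implies $v_i(a)\ge v_i(b)$. The word \emph{favorite} always refers to this ranking. A feasible solution is a bijection $X\colon\cN\to\cA$, and its \emph{social welfare} is $\SW(X)=\sum_i v_i(X(i))$.

A \emph{query} to agent $i$ about $j$ reveals $v_i(j)$. A \emph{$\lambda$-query mechanism} reads the rankings, puts at most $\lambda$ queries to each agent, and returns a feasible solution. It is \emph{non-adaptive} if no query depends on the answer to another. All mechanisms below are deterministic.

\begin{definition}
The \emph{distortion} of a mechanism on instances of size $n$ is the least $D\in[1,\infty]$ such that, for all values and all consistent rankings, the optimal welfare is at most $D$ times the welfare of the output.
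\end{definition}

\section{A Two-Query Mechanism for One-Sided Matching}\label{sec:one}

Mechanism~\ref{alg:one} builds a list of partial matchings, called \emph{candidates}, learns the welfare of each, and keeps the best.

\begin{algorithm}[H]
\caption{\textsc{Match-Parallel}}\label{alg:one}
\begin{algorithmic}[1]
\State Open $q=\lceil\sqrt n\rceil$ empty matchings $M_1,\dots,M_q$
\For{each agent $i$ in turn}
  \State Let $a_i$ be her favorite item among those missing from at least one $M_c$
  \State Add the pair $(i,a_i)$ to one such $M_c$
\EndFor
\State Ask each agent $i$ about $a_i$ and about her favorite item $t_i$
\State Take as candidates $M_1,\dots,M_q$ and the single pairs $(i,t_i)$
\State \Return any perfect matching that contains a candidate of highest welfare
\end{algorithmic}
\end{algorithm}

The item $a_i$ exists because fewer than $n$ pairs have been placed before the turn of $i$.

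\begin{theorem}\label{thm:one}
The non-adaptive two-query mechanism \textsc{Match-Parallel} has distortion at most $2\sqrt n+1$.
\end{theorem}

\begin{proof}
Let $W$ be the highest welfare of a candidate. The output has welfare at least $W$, and $v_i(j)\le v_i(t_i)\le W$ for all $i,j$. Let $X$ be optimal, and let $M$ be a smallest one of the final matchings $M_1,\dots,M_q$, so that $|M|\le n/q\le\sqrt n$. If the item $X(i)$ is missing from $M$, then $i$ could have picked it, and hence $v_i(X(i))\le v_i(a_i)$. This covers all but $|M|$ agents, so
\begin{equation}\label{eq:one}
\SW(X)\le\sum_{i}v_i(a_i)+|M|\,W=\sum_{c=1}^q\SW(M_c)+|M|\,W\le(q+\sqrt n)\,W,
\end{equation}
which is at most $(2\sqrt n+1)W$.
\end{proof}

The same bound follows for the mechanism \textsc{Match-TwoQueries} of \cite{ABFV24}. The picks $a_i$ are those of its serial dictatorship with $q$ copies of each item, and it returns a matching of maximum revealed welfare, which is at least $W$.\footnote{That mechanism may also use any other sufficiently representative assignment. Such an assignment gives each item to at most $\sqrt n$ agents, so it splits into at most $\sqrt n$ matchings. By definition, at most $\sqrt n$ agents prefer $X$ to it. The estimate \eqref{eq:one} therefore applies with $\sqrt n$ in place of $|M|$.}

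\section{General Combinatorial Optimization Problems}\label{sec:general}

We now turn to the full setting of \cite{ABFV24}. The $n$ agents are the nodes of a known graph $G=(\cN,E)$. Each agent $i$ has private values $v_i(j)\ge0$ for the others and reports a consistent ranking. The edge $\{i,j\}$ has weight $v_i(j)+v_j(i)$, and the welfare $w(H)$ of a subgraph $H$ is the sum of its edge weights.

\begin{definition}[\cite{ABFV24}]
Fix a positive integer $k$ and put $s=\lfloor n/(3k)\rfloor$. Call a matching of $G$ \emph{small} if it has at most $s$ edges. A family $\cF$ of subgraphs of $G$ is a \emph{matching extending $k$-family} if no member has a node of degree above $k$ and every small matching lies in some member.
\end{definition}

In \emph{Ordinal-$k$-Max-on-Graphs}, the feasible solutions form a given family $\cF$ of this kind. One-Sided Matching is the case in which $\cF$ consists of the perfect matchings of a complete bipartite graph and the nodes on one side have only zero values. As $k$ is a constant, we assume $n\ge3k$; for smaller $n$ only the empty matching is small. Then single edges are small, and since $\lfloor x\rfloor>x/2$ for $x\ge1$,
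\begin{equation}\label{eq:s}
s>\frac{n}{6k}.
\end{equation}

We first record why $\sqrt n$ is the right target. In \cite{ABFV24} this is shown by a reduction from One-Sided Matching, but the construction of \cite{ABFV22} can be applied directly. The upper bound does not use this result.

\begin{theorem}\label{thm:lower}
Fix $k,\lambda\ge1$. Suppose that $G$ contains all edges between two disjoint sets $P,Q$ of $\lfloor n/2\rfloor$ nodes each. For every matching extending $k$-family of $G$, every $\lambda$-query mechanism has distortion $\Omega(n^{1/\lambda})$.
\end{theorem}

\begin{proof}
Let $n$ be large, and let $r=\Theta(n^{1/\lambda})$ be the largest integer with $(k+1)(\lambda+1)r^\lambda\le\lfloor n/2\rfloor$. Choose disjoint blocks $Q_0,\dots,Q_\lambda\subseteq Q$ with $|Q_\ell|=r^\ell$. Every agent in $P$ ranks the blocks first, in this order, and has value $r^{-\ell}$ for each node of $Q_\ell$. All other values are zero.

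The output $Y$ has maximum degree at most $k$. Hence $w(Y)\le k(\lambda+1)$, and at least $|P|-k(\lambda+1)r^\lambda\ge(\lambda+1)r^\lambda$ agents of $P$ have no $Y$-neighbor in any block. Each of them has a block about which she was never asked, so some $r^\lambda$ of them share such a block $Q_\ell$. Multiply their values for $Q_\ell$ by $r$. The rankings remain consistent, and the answers, the output $Y$ and its weight do not change. Matching $Q_\ell$ to $r^\ell$ of these agents now gives weight $r$. This matching is small, as $r^\ell\le n/(3k)$, so the distortion is at least $r/(k(\lambda+1))$.
\end{proof}

\subsection{The General Mechanism}

Say that an edge of $G$ \emph{fits} into a matching $M$ if it shares no node with $M$ and $|M|<s$. Adding such an edge produces a small matching. An edge that fits into $M$ also fits into every subset of $M$.

\begin{algorithm}[H]
\caption{\textsc{General-Parallel}}\label{alg:general}
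\begin{algorithmic}[1]
\State Open $q=\lfloor\sqrt n\rfloor+6k$ empty matchings $M_1,\dots,M_q$
\For{each agent $i$ in turn}
  \State Let $a_i$ be her favorite $j$ such that $\{i,j\}$ fits into some $M_c$; if there is none, she passes
  \State Add $\{i,a_i\}$ to one such $M_c$
\EndFor
\State Ask each agent $i$ about $a_i$ and about her favorite neighbor $t_i$, where these exist
\State Make each $M_c$ a candidate, with score the sum of $v_i(a_i)$ over the agents $i$ who added to it
\State Make each single edge $\{i,t_i\}$ a candidate, with score $v_i(t_i)$
\State \Return any member of $\cF$ that contains a candidate of highest score
\end{algorithmic}
\end{algorithm}

Every candidate is a small matching, so the last step is always possible.

\begin{theorem}\label{thm:general}
For Ordinal-$k$-Max-on-Graphs, the non-adaptive two-query mechanism \textsc{General-Parallel} has distortion at most $5k\sqrt n+6k^2=O(\sqrt n)$.
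\end{theorem}

\begin{proof}
Let $W$ be the highest score. The output has weight at least $W$, and every edge $\{i,j\}$ has weight at most $v_i(t_i)+v_j(t_j)\le2W$. Put $p_i=v_i(a_i)$, or $p_i=0$ if $i$ passed. Then $\sum_ip_i$ is the total score of $M_1,\dots,M_q$, which is at most $qW$.

Let $M$ be a smallest one of the final matchings $M_1,\dots,M_q$. Each agent added at most one edge, so $|M|\le n/q$. Thus $|M|\le\sqrt n$, and $|M|<s$ by \eqref{eq:s}. An edge $\{i,j\}$ that shares no node with $M$ therefore fitted into $M$ at the turns of both $i$ and $j$, so its weight is at most $p_i+p_j$. Any $X\in\cF$ has maximum degree at most $k$, so at most $2k|M|$ of its edges share a node with $M$. Summing over the edges of $X$,
\[
w(X)\le k\sum_ip_i+2k|M|\cdot2W\le k\,(q+4\sqrt n)\,W\le(5k\sqrt n+6k^2)\,W.\qedhere
\]
\end{proof}

The mechanism uses $\cF$ only once, to extend a small matching, and its other steps take polynomial time. The extension is easy in all the examples of \cite{ABFV24}.

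\begin{corollary}
\textsc{General-Parallel} runs in polynomial time for One-Sided Matching, Two-Sided Matching, General Graph Matching, General Graph $k$-Matching, $k$-Constrained Resource Allocation, Clique Packing, and Short Cycle Packing.
\end{corollary}

\begin{proof}
In One-Sided Matching, pair the remaining agents and items arbitrarily. In the next four problems, every matching is already feasible. Clique Packing asks for a partition of a complete graph into cliques of a fixed size $h\ge2$ that divides $n$. Here $k=h-1$ and $s\le n/h$, so we can put each edge in its own clique and fill the cliques arbitrarily. Short Cycle Packing asks for node-disjoint cycles of length at most $h$, where $h\ge3$, in a complete graph. Here $k=2$ and $s\le n/6$, so we can close each edge into a triangle with its own unused node.
\end{proof}

\subsection{The Original Mechanism}

The proof of the main theorem is complete. We add that parallel matchings also shorten the analysis of the particular mechanism \textsc{General-TwoQueries} of \cite{ABFV24}, if they are filled after the picks have been made.

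That mechanism uses sets $\cN_1,\cN_2\subseteq\cN$ such that $v_i(j)=0$ unless $i\in\cN_1$ and $j\in\cN_2$. Either both sets equal $\cN$, or they are the agents and the items. Each node of $\cN_2$ has $q=\lceil\sqrt n\rceil$ copies. Each $i\in\cN_1$ in turn takes a copy of her favorite neighbor $a_i$ that has one left, if there is such a neighbor. She is asked about $a_i$ and about her favorite neighbor in $\cN_2$. The output is a member of $\cF$ of maximum \emph{revealed} weight, where unqueried values count as zero.

\begin{theorem}
The distortion of \textsc{General-TwoQueries} is at most $3k\sqrt n+8k^2$.
\end{theorem}

\begin{proof}
Let $W$ be the revealed weight of the output. Every small matching has revealed weight at most $W$; in particular, $v_i(j)\le W$ on every edge. Put $p_i=v_i(a_i)$, or $p_i=0$ if $i$ made no pick. Insert the picks $\{i,a_i\}$ one at a time into $2q+6k$ initially empty matchings, as in greedy edge coloring. A pick shares a node with at most $2q$ other picks, and by \eqref{eq:s} fewer than $6k$ matchings can reach size $s$, so every pick fits somewhere. Hence $\sum_ip_i\le(2q+6k)W$.

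As observed in \cite{ABFV24}, at most $n/q\le\sqrt n$ nodes run out of copies. For any other node $j$ and any neighbor $i$ of $j$, we have $v_i(j)\le p_i$. So every $X\in\cF$ satisfies
\[
w(X)\le k\sum_ip_i+k\sqrt n\,W\le(3k\sqrt n+8k^2)\,W.\qedhere
\]
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

The two-query bound rests on one observation: when $n$ agents spread their picks over $\sqrt n$ matchings, some matching receives at most $\sqrt n$ of them and so obstructs little of the optimum. We leave two questions about non-adaptive mechanisms. Can the leading constant in Theorem~\ref{thm:one} be lowered from $2$ to $1$, as it can with adaptive queries \cite{AFV26}? And can a similar argument reach distortion $O(n^{1/\lambda})$ with a constant number $\lambda\ge3$ of queries, all fixed in advance?

\end{document}
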